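\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\def\a{\alpha}
\def\d{\delta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\n{\nabla}
\def\s{\sigma}
\def\w{\omega}
\def\p{\partial}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Collapse in the Leray scaling]{On self-similar collapse in the Leray scaling for the Euler equations without symmetry}
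\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 76B03; Secondary: 35Q31, 35B44, 37C27}

\begin{abstract}
We study self-similar blow-up for the three-dimensional Euler equations in the scaling $u\sim (T-t)^{-1/2}$. We prove that a smooth profile $v$ of sublinear growth is constant, provided the transport field $\frac y2+v$ has finitely many zeros and its trajectories do not join them into a cycle. No symmetry, integrability, smallness or analyticity is assumed. In particular, there is no smooth outgoing collapse in this scaling. The main step is a continuation theorem: a one-parameter family of closed streamlines of the transport field cannot end at a closed streamline.
\end{abstract}

\maketitle

\section{Introduction}

The Navier--Stokes equations have a single self-similar scaling, that of Leray, and the corresponding blow-up was ruled out by Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak \cite{nrs} and by Tsai \cite{tsai}. The Euler equations
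\begin{equation}\label{ee}
u_t+u\cdot\n u+\n p=0,\qquad \n\cdot u=0,
\end{equation}
have a one-parameter family of scalings. Nevertheless, Leray's is the one that keeps appearing in computations, from Kerr \cite{kerr}, Boratav and Pelz \cite{bp} and Pelz \cite{pelz} to the recent approximate profile of Ganeshram, Duruisseaux and Anandkumar \cite{gda}. Smooth solutions of \eqref{ee} are now known to blow up \cite{openai,abc}, but through multi-scale cascades. The known self-similar solutions on $\R^3$, due to Elgindi \cite{elgindi}, Chen \cite{chen} and Shao, Wei, Zhang and Zhang \cite{swzz}, have H\"older continuous vorticity and scalings far from Leray's.

Following Chae and Shvydkoy \cite{cs}, we say that a solution undergoes a locally self-similar collapse at $(x^*,T)$ if, in a fixed ball about $x^*$,
\begin{equation}\label{ansatz}
u(x,t)=(T-t)^{-\frac{\a}{1+\a}}v(y),\quad p(x,t)=(T-t)^{-\frac{2\a}{1+\a}}q(y),\quad
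y=\frac{x-x^*}{(T-t)^{\frac1{1+\a}}},
\end{equation}
where $\a>-1$. The profile $v$ is then defined on all of $\R^3$, and it is smooth if $u$ is smooth before time $T$. The Leray scaling is $\a=1$. It is shown in \cite{cs} that $v=0$ if $v\in L^p$, $p\geq 3$, and either $\a\le 3/p$ or $\a>3/2$. For $\a=1$ this requires $v\in L^3$, which just misses the natural decay $|v|\sim|y|^{-1}$. Energy estimates cannot be expected to close this gap, see Bronzi and Shvydkoy \cite{bs}. The energy conserving case $\a=3/2$ was treated by Chae and Wolf \cite{cw}.

Constantin, Ignatova and Vicol \cite{civ} studied instead the flow of the field $V=\frac{y}{1+\a}+v$, which moves the particles in self-similar variables. We call its trajectories \emph{streamlines} and its zeros \emph{stagnation points}. They proved that $\a\le1$ if the profile is axisymmetric, or if it is \emph{outgoing}: there are finitely many stagnation points $y_*$, and
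\begin{equation}\label{outgoing}
V(y)\cdot(y-y_*)\ge0\quad\text{near each of them.}
\end{equation}
Their arguments leave $\a=1$ open, and single it out as the scaling in which circulation is invariant.

This paper deals with $\a=1$. A \emph{cycle} is a finite sequence of non-constant streamlines $\gamma_1,\dots,\gamma_k$, $k\ge1$, such that $\gamma_i$ tends to a stagnation point $p_i$ as $t\to-\infty$ and to $p_{i+1}$ as $t\to+\infty$, with $p_{k+1}=p_1$. For $C^\infty$ profiles we prove the following.
\begin{itemize}
\item[(i)] If $v=o(|y|)$, and $V$ has finitely many stagnation points and no cycle, then $v$ is constant (Theorem~\ref{t:main}).
\item[(ii)] In particular, a sublinear $v$ is constant if it is outgoing, or if its stagnation points are hyperbolic with transversal stable and unstable manifolds (Corollary~\ref{c:out}).
\item[(iii)] Without any assumption on growth or on stagnation points, a one-parameter family of closed streamlines continues through every closed streamline to which it converges with bounded period (Theorem~\ref{t:cont}).
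\end{itemize}
Thus for smooth outgoing profiles the bound of \cite{civ} becomes strict, $\a<1$.

For $\a=1$ the Bernoulli function is a first integral of $V$. As in Arnold's theory of steady flows \cite{arnold}, this organizes the dynamics: every regular level surface carries a closed streamline, and these streamlines fill a surface. If that surface has no edge, it encloses an invariant region, which is impossible since $\diver V>0$. The difficulty is that the vorticity of a smooth profile may vanish to infinite order along an edge. The profile need not be analytic, so this is no immediate contradiction.

To prove (iii) we show that near an edge the return map is analytic, up to an error controlled by the vorticity beyond the edge. That vorticity is exponentially small in the time the streamlines take to drift towards the edge. The drift is in turn controlled by the error. Iterating these two facts forces the drift to vanish. The first of them combines the analyticity of the Euler equations in Lagrangian variables (Serfati \cite{serfati}, Constantin, Vicol and Wu \cite{cvw}; see Koch and Nadirashvili \cite{kn} for steady flows) with Poincar\'e's majorant argument for invariant curves (see \cite{cfl}).

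We fall short of a complete exclusion of the Leray scaling. Profiles with a cycle, or with infinitely many stagnation points, are not covered, and we say nothing about $\a<1$.

\section{Technical preliminaries}

\subsection{Self-similar equations}
From now on $\a=1$ and all profiles are $C^\infty$. The profile equation is
\begin{equation}\label{ss}
\tfrac12v+\tfrac12y\cdot\n v+v\cdot\n v+\n q=0,\qquad \n\cdot v=0 .
\end{equation}
Put $V=\frac y2+v$, $\w=\curl v$ and $H=\frac12|V|^2+q-\frac18|y|^2$. Then \eqref{ss} gives
\begin{equation}\label{bern}
\diver V=\tfrac32,\qquad V\times\w=\n H,\qquad -\Delta V=\curl\w .
\end{equation}
Let $\Omega=d(V\cdot dy)$ be the $2$-form associated with $\w$, so that $\Omega(V,\cdot)=-dH$. Let $\Phi_t$ be the flow of $V$. Cartan's formula yields the Bernoulli and Cauchy laws (cf.\ \cite{civ})
\begin{equation}\label{cauchy}
H\circ\Phi_t=H,\quad \Phi_t^*\Omega=\Omega,\quad \det D\Phi_t=e^{3t/2},\quad D\Phi_t\,\w=e^{3t/2}\,\w\circ\Phi_t .
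\end{equation}

If $U$ is any steady Euler flow in the plane, then
\begin{equation}\label{column}
V=\big(U(y_1,y_2),\tfrac32y_3\big)
\end{equation}
solves \eqref{bern}. Take $U=F(y_1^2+y_2^2)(-y_2,y_1)$ with an arbitrary smooth $F>0$. This gives a profile of linear growth with one stagnation point and no cycle. So a growth condition is needed in (i), and smooth profiles need not be analytic. If $U$ is a cat's-eye flow, then a family of closed streamlines ends on a cycle. So (iii) does not extend across cycles.

\subsection{Closed streamlines}\label{ss:closed}
Let $\cC$ be a closed streamline of minimal period $T$. Let $S$ be a small plane disc transversal to $\cC$, whose center we denote by $0\in\cC$, and let $f$ be the first return map on $S$. The eigenvalues of $Df(0)$ are called multipliers. Their product is $\l=e^{3T/2}>1$. Hence, if one of them is a root of unity, they are either $1,\l$ or $-1,-\l$.

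We call $\cC$ \emph{banded} if the fixed points of $f^2$ near $0$ form a smooth curve through $0$. The streamlines through this curve are then banded as well. They sweep out a \emph{band} around $\cC$, which is an annulus if the multipliers are positive and a M\"obius strip if they are negative.

Suppose the multipliers are $\pm1,\pm\l$. By a theorem of Takens \cite{takens}, for every finite $k$ there are $C^k$ coordinates $(a,b)$ on $S$ near $0$ in which
\begin{equation}\label{takens}
f(a,b)=(\phi(a),\,m(a)\,b),\qquad \phi,m\in C^k,\quad \phi'(0)=\pm1,\quad m(0)=\pm\l .
\end{equation}
Every orbit of $f$ that stays near $0$ lies on the line $b=0$.

For positive multipliers we also need the corresponding form of the flow. Let $\vartheta(a,b)$ be the return time and $\vartheta_0(a)=\vartheta(a,0)$. Extend $\phi,m,\vartheta$ from a small box to all $a\in\R$, keeping $\phi'$ close to $1$ and $m$ close to $\l$. The series $\psi=\sum_{j\ge1}(\vartheta-\vartheta_0)\circ f^{-j}$ converges in $C^{k-1}$, and $\psi\circ f-\psi=\vartheta-\vartheta_0$. On the section $\{\Phi_{-\psi(y)}(y):y\in S\}$ the return time is therefore $\vartheta_0(a)$. So near $\cC$ the flow is the suspension of a map linear in $b$, with a return time independent of $b$. Renaming $k$, we obtain $C^k$ coordinates $(x,b)$ in a thin tube around $\cC$. Here $x$ ranges over the annulus $\cM=\{b=0\}$, and
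\begin{equation}\label{flow}
\Phi_t(x,b)=(\Phi_t(x),\,m_t(x)\,b)
\end{equation}
as long as the streamline stays in the tube. We write $E=\p_b$. The backward multipliers of $\cC$ are $1$ and $\l^{-1}$. Hence, in a thin enough tube,
\begin{equation}\label{gap}
|D\Phi_{-t}|\le Ce^{t/2},\qquad 0<m_{-t}\le Ce^{-t},\qquad t\ge0,
\end{equation}
as long as the backward streamline stays in it.

\subsection{Bernoulli surfaces}
In this subsection $v=o(|y|)$. Fix $R$ such that $V\cdot y\ge|y|^2/4$ for $|y|\ge R$. The flow is complete and every backward streamline is bounded. A forward streamline either stays in the ball $B_R$, or crosses $\p B_R$ once, transversally, and goes to infinity.

\begin{lemma}\label{l:belt}
If there are finitely many stagnation points and $H$ is constant, then $v$ is constant.
\end{lemma}
\begin{proof}
Suppose $\w\not\equiv0$. Since $V\times\w=0$, there is a ball $B$ on which $\w=\kappa V$ with $|\kappa|\ge c>0$. As $D\Phi_{-t}V=V\circ\Phi_{-t}$, formula \eqref{cauchy} gives $|V(\Phi_{-t}y)|\le Ce^{-3t/2}$ on $B$. So $\Phi_{-t}B$ lies within distance $Ce^{-3t/2}$ of the finite set of stagnation points, and its volume is $O(e^{-9t/2})$. But this volume equals $e^{-3t/2}|B|$. Hence $\w=0$, and $v$ is harmonic and sublinear.
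\end{proof}

\begin{lemma}\label{l:level}
Each component $M$ of a regular level set of $H$ contains exactly one closed streamline $\cC$. It is banded, its multipliers are positive, and
\begin{equation}\label{circ}
\int_0^T|V|^2\,dt=\oint_\cC V\cdot dy\le\Lambda:=\int_{\p B_R}|\w|\,dS .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{bern}, $V$ and $\w$ form a tangent frame of $M$. Let $\Psi_s$ be the local flow of $\w$. By \eqref{cauchy}, $\Phi_{-t}\Psi_s=\Psi_{se^{-3t/2}}\Phi_{-t}$. Any backward streamline in $M$ is bounded, so it contains two arbitrarily close points $x$ and $\Phi_{-t}x$ with $t\ge2$. After a slight change of $t$ we have $\Phi_{-t}x=\Psi_\s x$ with $\s$ small. Then $\Phi_{-t}$ acts on the vortex line $s\mapsto\Psi_sx$ as the contraction $s\mapsto\s+e^{-3t/2}s$. Its fixed point lies on a closed streamline $\cC$, and $x$ converges to $\cC$ in backward time.

The collars $A_\e=\{\Psi_sx:x\in\cC,\ |s|<\e\}$ are open in $M$, backward invariant, and attracted to $\cC$. Since $M$ is connected, all of $M$ converges backward to one and the same $\cC$. If $y\in M$ has a bounded forward streamline, its limit set is a compact invariant subset of $M$ and so contains $\cC$. Then $y\in A_\e$ for every $\e$, that is, $y\in\cC$.

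The streamlines through the loop $\Psi_\e\cC$ are therefore distinct and all leave $B_R$. They trace a simple closed curve on $\p B_R$ which is homologous to $\cC$ in $M$. Since $\Omega$ vanishes on $M$, Stokes' theorem gives \eqref{circ}.

Finally, $f$ preserves the level curves of $H$ on $S$, and expands the one through $0$ by the factor $\l$. By the implicit function theorem it has one fixed point near $0$ on each nearby level curve.
\end{proof}

\subsection{Analytic dependence on labels}
For a diffeomorphism $Y$ and a vector field $w$ we write $Y^*w=(\det DY)(DY)^{-1}\,w\circ Y$. This corresponds to pulling back the associated $2$-form. The next lemma is a local version of the fact behind \cite{serfati,cvw}.

\begin{lemma}\label{l:label}
Let $W,w$ be smooth fields on a closed ball $B$, with $-\Delta W=\curl w$. There is a holomorphic map $\cU$, from a neighborhood of $(0,w)$ in the complex space $C^{1,1/2}(B)\times C^{1/2}(B)$ to $C^{1,1/2}(B)$, such that
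\[
W\circ Y=\cU(Y-\id,\,Y^*w)
\]
for every real map $Y$ which is the identity near $\p B$ and is close to $\id$ in $C^{1,1/2}$.
\end{lemma}
\begin{proof}
Put $A=(DY)^{-1}$, $J=\det DY$ and $w'=Y^*w$. We have $(\curl w)_i=\diver(w\times e_i)$. By a change of variables, $h=W\circ Y$ solves
\[
-\diver(JAA^\top\n h_i)=\diver\big(A((DY\,w')\times e_i)\big)\ \text{ in }B,\qquad h=W\ \text{ on }\p B .
\]
The coefficients are holomorphic functions of $(Y,w')$ with values in $C^{1/2}$. For $Y=\id$ the operator is the Laplacian, and the Dirichlet problem with right-hand side in $\diver C^{1/2}$ is uniquely solvable in $C^{1,1/2}$ \cite[Theorems 8.33, 8.34]{gt}. A Neumann series defines $\cU$.
\end{proof}

\section{Exclusions based on stagnation points}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $v\in C^\infty(\R^3)$ solve \eqref{ss}, with $v(y)=o(|y|)$ as $|y|\to\infty$. Suppose that $V=\frac y2+v$ has finitely many stagnation points and no cycle. Then $v$ is constant.
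\end{theorem}

Nothing is assumed about the rest of the dynamics. The flow may have homoclinic orbits to closed streamlines, or horseshoes.

\begin{corollary}\label{c:out}
A smooth solution of \eqref{ss} with $v=o(|y|)$ is constant in each of the following cases:
\begin{itemize}
\item[(a)] $v$ is outgoing in the sense of \eqref{outgoing};
\item[(b)] all stagnation points are hyperbolic, and their stable and unstable manifolds meet transversally.
\end{itemize}
\end{corollary}
\begin{proof}
In case (a) no non-constant streamline tends to a stagnation point as $t\to+\infty$. In case (b) the stagnation points are isolated and lie in $B_R$. The dimension of the unstable manifold drops strictly along each connecting streamline, so there is no cycle.
\end{proof}

The approximate profile of \cite{gda} is axisymmetric. Its meridional flow is reported to have one fixed point on the axis and one off it. No exact smooth sublinear profile with $\a=1$ has this portrait with non-zero swirl at the second point. Indeed, $V$ would have a single zero, and a homoclinic streamline, rotated about the axis, would bound an invariant region of finite volume.

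Theorem~\ref{t:main} rests on the following result, which is proved in Section~\ref{s:cont}.

\begin{theorem}\label{t:cont}
Let $v$ be a smooth solution of \eqref{ss}. Suppose that banded streamlines $\cC_n$ with bounded periods converge to a closed streamline $\cC$. Then $\cC$ is banded, and $\cC_n$ lies in its band for all large $n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose $v$ is not constant, and let $\mathcal N$ be the set of stagnation points. By Lemma~\ref{l:belt} and Sard's theorem, $H$ attains a regular value. Lemma~\ref{l:level} gives a banded streamline $\cC_0$ on that level. Let $\cS$ be the union of all streamlines that can be joined to $\cC_0$ by a finite chain of bands. Note that $\cS\subset B_R$.

\smallskip\emph{The circulation is bounded on $\cS$.} Let $G$ be the circulation of $V$ along a streamline of $\cS$, counted twice if the multipliers are negative. It is continuous along bands. By Lemma~\ref{l:level}, $H$ takes only critical values on the part of $\cS$ where $G>\Lambda$. By Sard's theorem, $H$ is constant on each band contained in that part. On such a band $\Omega(V,\cdot)=0$, so $\Omega$ vanishes on it and $G$ is constant. Thus $G$ is locally constant wherever it exceeds $\Lambda$. Since $G(\cC_0)\le\Lambda$ and $\cS$ is connected, $G\le\Lambda$ on all of $\cS$.

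\smallskip\emph{The periods are bounded away from $\mathcal N$.} Let $x_n\in\cC_n\subset\cS$ and $x_n\to x\notin\mathcal N$. Suppose the periods tend to infinity. If $x'$ is a limit of points of $\cC_n$, then
\[
\int_{-\infty}^{\infty}|V(\Phi_tx')|^2\,dt\le\Lambda .
\]
So $V(\Phi_tx')\to0$ as $t\to\pm\infty$, and the streamline of $x'$ converges at both ends to points of $\mathcal N$.

Suppose it ends at $p$. Take a closed ball about $p$ which contains neither $x$ nor any other stagnation point. The curves $\cC_n$ contain points tending to $p$. Follow them forward until they first reach the boundary of the ball, which takes a time tending to infinity. Along a subsequence the exit points converge to a point $x''$ whose backward streamline stays in the ball. So the streamline of $x''$ is non-constant and starts at $p$. Begin with $x'=x$ and repeat this step. Since $\mathcal N$ is finite we obtain a cycle, contrary to the assumption.

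\smallskip\emph{Conclusion.} In the situation above, $x$ therefore lies on a closed streamline $\cC$, and $\cC_n\to\cC$ with bounded periods. By Theorem~\ref{t:cont}, $\cC\subset\cS$ and $x_n$ lies in the band of $\cC$ for large $n$. Hence $\cS$ is closed in $\R^3\setminus\mathcal N$, and near each of its points it coincides with a band. So $\cS$ is a properly embedded surface without boundary in the simply connected manifold $\R^3\setminus\mathcal N$, and therefore separates it. Since $\cS$ is bounded, some component of the complement is bounded. This component is open and invariant under $\Phi_t$, which multiplies volumes by $e^{3t/2}$. This is a contradiction.
\end{proof}

\section{Continuation of closed streamlines}\label{s:cont}

The essential case of Theorem~\ref{t:cont} is the following.

\begin{proposition}\label{p:edge}
Let $\cC$ be a closed streamline with multipliers $1,\l$, and let $\phi$ be as in \eqref{takens}. If intervals of fixed points of $\phi$ accumulate at $0$ from the left, then they also accumulate at $0$ from the right.
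\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:cont}]
We may assume $\cC_n\ne\cC$. Then $0$ is a limit of periodic points of $f$ of bounded period, so a multiplier is a root of unity and \eqref{takens} applies. The periodic points near $0$ lie on $b=0$, and they are fixed by $\phi^2$ because $\phi^2$ is increasing. The banded ones are the interior points of the fixed set of $\phi^2$. Let $I$ be the closure of this interior, so that $0\in I$. It suffices to show that $I$ is a neighborhood of $0$.

If it is not, some interval disjoint from $I$ has an endpoint $a_0\in I$ arbitrarily close to $0$. If $\phi$ is decreasing then $a_0\ne0$, because the interior of the fixed set is $\phi$-invariant and so accumulates at $0$ from both sides. In either case the streamline through $a_0$ has positive multipliers. Banded streamlines accumulate at it from exactly one side, which contradicts Proposition~\ref{p:edge}.
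\end{proof}

The rest of the paper is the proof of Proposition~\ref{p:edge}. Suppose that $\phi$ has no interval of fixed points in $(0,\d)$, where $\d$ is small. We will show that $\phi$ is the identity on some interval $(0,\rho)$, which is absurd.

Let $\Sigma$ be the local unstable manifold of $\cC$. It is a smooth surface which meets $S$ along $a=0$. We call the side $a<0$ of $\Sigma$ \emph{inner} and the side $a>0$ \emph{outer}. Fix a multiple $T_1$ of $T$ with $e^{3T_1/2}>3$. Let $M\ge1$ bound $|D\Phi_{\pm T_1}|$ near $\cC$, and fix $j_0\ge2$ with $3^{-j_0}M^3<1$. We use the coordinates of Section~\ref{ss:closed} with $k=j_0+3$, in a tube so thin that
\begin{equation}\label{kappa}
\kappa:=m_{-T_1}\le\tfrac13 .
\end{equation}
Constants $C,c,\theta>0$ may change from line to line, but they never depend on the parameters $\rho,n$ introduced below.

\subsection{Vorticity on the outer side}
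For $0<a\le\d$ put
\[
U_a=\{\Phi_t(y):\ y\in S,\ 0<a(y)<a,\ |b(y)|<\d,\ |t|<2T\}.
\]
The distance from such a point $\Phi_t(y)$ to $\Sigma$ is comparable to $a(y)$. Let $\nu(a)\le\infty$ be the number of consecutive backward iterates $\phi^{-1}(a),\phi^{-2}(a),\dots$ that stay in $(0,\d)$. It is non-increasing in $a$. If $|\phi(a)-a|\le\eta a^2$ on $(0,\rho')$, with $\rho'<\d$, then one backward step from this interval changes $1/a$ by at most $C\eta$. Hence
\begin{equation}\label{count}
\nu(a)\ge\frac c\eta\Big(\frac1a-\frac1{\rho'}\Big)-1,\qquad 0<a<\rho' .
\end{equation}
Since fixed points accumulate at $0$, we have $|\phi(a)-a|\le Ca^4$. Taking $\rho'=2a$ in \eqref{count} gives $\nu(a)\ge ca^{-3}$ for small $a$.

\begin{lemma}\label{l:small}
We have $|\w|+|\n\w|\le Ce^{-c\nu(a)}$ in $U_a$. In particular, $\w$ vanishes to infinite order on $\Sigma$ near $\cC$.
\end{lemma}
\begin{proof}
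The function $h(a)=H(a,0)$ satisfies $h\circ\phi=h$. It is constant on each component of $\{\phi(a)\ne a\}$ in $(0,\d)$, because the iterates converge, in one direction of time, to the left endpoint. At a fixed point in $(0,\d)$ we have $h'=0$, since otherwise $\phi$ would be the identity nearby. So $H$ is constant on the outer half of $\cM$.

The backward streamline of a point of $U_a$ stays in the tube for a time $t\ge c\nu(a)-C$. By \eqref{cauchy} and \eqref{gap},
\begin{equation}\label{OE}
|H-H(\cC)|\le Ce^{-t},\qquad |\Omega(E,\cdot)|=|\Omega(D\Phi_{-t}E,D\Phi_{-t}\,\cdot)|\le Ce^{-t/2}.
\end{equation}
Now interpolate with the uniform bounds on higher derivatives. The set $U_a$ has width comparable to $a$, and powers of $1/a$ are absorbed because $\nu(a)\ge ca^{-3}$. We get $|\Omega(V,\cdot)|=|dH|\le Ce^{-c\nu(a)}$. Since $V$ and $E$ are independent, $\Omega$ obeys the same bound. One more interpolation bounds $\n\w$.
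\end{proof}

We say that a small $\rho>0$ and an integer $n\ge\rho^{-2}$ form an \emph{admissible pair} if
\begin{equation}\label{adm}
|\w|+|\n\w|\le e^{-4n\rho/a}\quad\text{in }U_a,\quad\text{for all }0<a\le\rho .
\end{equation}
Since $\nu(a)\ge ca^{-3}$, the pair $(\rho,\lceil\rho^{-2}\rceil)$ is admissible for all small $\rho$. The estimate we need in the opposite direction is the following.

\begin{lemma}\label{l:drift}
There are constants $A$ and $\rho_*>0$ such that, if $(\rho,n)$ is admissible with $\rho\le\rho_*$ and $\e=A/\log n$, then
\[
|\phi(a)-a|\le e^{-\sqrt n}\qquad\text{for }0\le a\le(1-\e)\rho .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:edge}]
Let $(\rho,n)$ be admissible. Taking the geometric mean of Lemma~\ref{l:drift} and the bound $Ca^4$, we get $|\phi(a)-a|\le Ce^{-\sqrt n/2}a^2$ on $(0,(1-\e)\rho)$. For $a\le(1-2\e)\rho$, inequality \eqref{count} then gives
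\[
\nu(a)\ge c\,\e\,e^{\sqrt n/2}a^{-1}-1\ge n^3\rho/a .
\]
By Lemma~\ref{l:small}, the pair $((1-2\e)\rho,\,n^2)$ is admissible.

Start from a small $\rho_0$ and $n_0=\lceil\rho_0^{-2}\rceil$, and iterate. We obtain admissible pairs $(\rho_j,n_j)$ with $n_j=n_0^{2^j}$ and $\e_j=2^{-j}A/\log n_0$. The sum of the $\e_j$ is small, so $\rho_j\ge\rho_0/2$ for all $j$. Letting $j\to\infty$ in Lemma~\ref{l:drift} gives $\phi(a)=a$ on $[0,\rho_0/2]$.
\end{proof}

It remains to prove Lemma~\ref{l:drift}. From now on $(\rho,n)$ is admissible and $\rho$ is small.

\subsection{Cauchy estimates on $\Sigma$}
The vorticity on the inner side is small only in a weak sense, but it is constant along $E$. We use this to prove the following.

\begin{lemma}\label{l:jets}
At all points $p$ of a fixed neighborhood of $\cC$ in $\Sigma$,
\begin{equation}\label{jets}
|D^jV(p)|\le j!\,C^j\rho^{1-j},\qquad 1\le j\le n .
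\end{equation}
\end{lemma}

\begin{proof}
Choose a banded streamline $\cC_1$ on the inner side, close to $\cC$. Let $\cM^-\subset\cM$ be the closed invariant annulus between $\cC_1$ and $\cC$. Put
\[
Q=\{(x,b):\ x\in\cM^-,\ |b|\le\d_0\},\qquad \d_0\ll\d,
\]
and denote the norm of the Banach algebra $C^{1,1/2}(Q)$ by $\|\cdot\|$. Backward streamlines from $Q$ stay in the tube forever. So the second estimate in \eqref{OE} gives $\Omega(E,\cdot)=0$ on $Q$. As $\Omega$ is closed, on $Q$ it is the pull-back of a form on $\cM^-$, and $H$ depends only on $x$. In particular, \emph{every map of $Q$ that changes only $b$ preserves $\Omega$ and $H$}.

\smallskip\emph{Step 1: qualitative regularity.} Let $X(x,b)\in\R^3$ be the point with coordinates $(x,b)$, and let $K_j=\p_b^jX/j!$. We claim that $K_j\in C^2(Q)$ for all $j$. This is clear for $j\le j_0$. If it holds below some $j>j_0$, then $K_j\in C^1(Q)$. Differentiating $X(x,b)=\Phi_{T_1}(X(\Phi_{-T_1}x,\kappa b))$ in $b$, we find
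\[
K_j=\kappa^j\,\big(D\Phi_{T_1}K_j+P_j\big)\circ\Phi_{-T_1},
\]
where $P_j\in C^2(Q)$ is a polynomial in $K_1,\dots,K_{j-1}$ with smooth coefficients. Since $3^{-j}M^3<1$, the right-hand side is a contraction on $C^0(Q)$. It is also a contraction on $C^2(Q)$ for the norm $\sum_{i\le2}\eta^i\sup|D^i\cdot|$ with small $\eta$. The two fixed points coincide, which proves the claim.

\smallskip\emph{Step 2: composition with relabelings.} Let $\zeta=\zeta_1(x)\zeta_2(b)$ be a $C^k$ cutoff with values in $[0,1]$, chosen as follows. The factor $\zeta_1$ is constant on streamlines, vanishes near $\cC_1$, and equals $1$ outside a band around $\cC_1$. This is where we use that $\cC_1$ is banded. The factor $\zeta_2$ is supported in $|b|\le\d_1$ and equals $1$ for $|b|\le\d_1/2$. We take $\d_1$ so small that the sets $\Phi_t(\supp\zeta)$, $0\le t\le T_1$, lie in a compact set $Q_0\subset Q$ which avoids the faces of $Q$ other than $\Sigma\cap Q$. Put $\Theta=\n H\times\n\zeta$ on $Q$ and $\Theta=0$ elsewhere. This field is Lipschitz, because $\n H=0$ on $\Sigma$.

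We call $Y=\id+Z:Q\to Q$ a \emph{relabeling with parameter $\tau$} if $Z$ is supported in $Q_0$, the map $Y$ preserves $\Sigma$, and $Y^*\w=\w+\tau\Theta$. We claim that there is a holomorphic map $\cV$ with values in $C^{1,1/2}(Q)$ such that
\begin{equation}\label{Vbound}
\|\cV(Z,\tau)-V\|\le C\rho\qquad\text{for complex }\|Z\|,|\tau|<c\rho,
\end{equation}
and such that, for relabelings with $Z$ and $\tau$ small,
\begin{equation}\label{Vcomp}
V\circ Y=\cV(Z,\tau)+O(\|Z\|^{n+1})\quad\text{in }C^{1,1/2}(Q).
\end{equation}
The implied constant in \eqref{Vcomp} may depend on $n$.

Let $\chi$ be a smooth cutoff equal to $1$ near $\Sigma\cap Q$, such that the outer part of its support lies in $U_\d$. Let $\w^+=\chi\w$ on the outer side and $\w^+=0$ elsewhere. This field is smooth by Lemma~\ref{l:small}. Put
\[
V^+=\curl(-\Delta)^{-1}\w^+,\qquad V^-=V-V^+,\qquad \w^-=\w-\w^+ .
\]
Then $-\Delta V^-=\curl\w^-$, and $\w^-=0$ on the outer side near $\Sigma\cap Q$.

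Let $\cE$ be a bounded linear extension operator from $C^{1,1/2}(Q)$, followed by multiplication by a cutoff which equals $1$ on $Q_0$ and is supported close to it. For a small relabeling, $\tilde Y=\id+\cE Z$ is a diffeomorphism of $\R^3$ which preserves $Q$. Outside $Q$ it moves points only within a region where $\w^-=0$. Hence $\tilde Y^*\w^-=\w^-+\tau\Theta$ everywhere. By Lemma~\ref{l:label}, applied in a large ball,
\[
V^-\circ Y=\cU(\cE Z,\,\w^-+\tau\Theta)\quad\text{on }Q .
\]
The right-hand side is holomorphic and bounded in a ball independent of $\rho$ and $n$.

Now consider $V^+$. We have $|\w|\le Ca^4$ in $U_a$, and $|\w|\le(a/\rho)^{4n}$ in $U_a$ for $a\le\rho$ by \eqref{adm}. Therefore, for $y\in Q$, $s=|y-y'|$ and $j\le2n$,
\[
|\w^+(y')|\le Cs^2\min(1,Cs/\rho)^j .
\]
Differentiating the Biot--Savart kernel gives, for $4\le j\le2n$,
\[
|D^jV^+(y)|\le j!\,C^j\int_0^\infty s^{2-j}\min(1,Cs/\rho)^j\,ds\le j!\,C^j\rho^{3-j}.
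\]
The derivatives of order at most $3$ are bounded, since $V^+$ is a fixed smooth field. So $\|D^lV^+\|\le l!\,C^l\rho^{1-l}$ for $1\le l\le n$. The map
\[
\cV(Z,\tau)=\cU(\cE Z,\w^-+\tau\Theta)\big|_Q+\sum_{l=0}^n\frac1{l!}D^lV^+[Z,\dots,Z]
\]
then satisfies \eqref{Vbound} and \eqref{Vcomp}. By Cauchy's estimates, its $l$-linear Taylor term at the origin has norm at most $C^l\rho^{1-l}$.

\smallskip\emph{Step 3: the direction $E$.} Let $Y_\s(x,b)=(x,b+\s\zeta)$. By \eqref{flow}, the map $Y_{t,\s}=\Phi_t\circ Y_\s\circ\Phi_{-t}$ is
\[
(x,b)\mapsto(x,b+\s\zeta_t),\qquad \zeta_t=(m_t\zeta)\circ\Phi_{-t},\qquad 0\le t\le T_1 .
\]
It is a relabeling with parameter $0$. By Step 1, it has an asymptotic expansion in $C^2(Q)$,
\[
Y_{t,\s}\sim\id+\sum_{j\ge1}Z_j(t)\s^j,\qquad Z_j(t)=\zeta_t^jK_j .
\]
Put $z_j=\sup_{0\le t\le T_1}\|Z_j(t)\|<\infty$. We have $\p_t(Y_{t,\s}\circ\Phi_t)=V\circ Y_{t,\s}\circ\Phi_t$. Insert \eqref{Vcomp}, compare the coefficients of $\s^j$, and apply Gronwall's inequality to the linear term. For $j\le n$ this gives
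\begin{equation}\label{rec}
z_j\le C\|Z_j(0)\|+\sum_{l=2}^jC^l\rho^{1-l}\sum_{j_1+\dots+j_l=j}z_{j_1}\cdots z_{j_l}.
\end{equation}

On the other hand, \eqref{kappa} and the choice of $\zeta$ give $\zeta=\kappa\,\zeta_2\,\zeta_{T_1}$. Hence $Z_j(0)=(\kappa\zeta_2)^jZ_j(T_1)$, and
\[
\|Z_j(0)\|\le Cj^23^{-j}z_j .
\]
So there is $j_1$, independent of $\rho$ and $n$, such that for $j\ge j_1$ the first term on the right of \eqref{rec} can be absorbed. For $j<j_1$ we have $z_j\le C$. It follows that the numbers $\rho^{j-1}z_j$, $j\le n$, are majorized by the Taylor coefficients of the solution $g(\s)$, $g(0)=0$, of
\[
g=C(\s+\dots+\s^{j_1})+\frac{C^2g^2}{1-Cg}.
\]
This solution is holomorphic near $0$ by the implicit function theorem. We conclude that
\begin{equation}\label{zj}
\|Z_j(0)\|\le C^j\rho^{1-j},\qquad 1\le j\le n .
\end{equation}

\smallskip\emph{Step 4: the direction $V$.} For small real $\s,\tau$ let
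\[
Y^{\s,\tau}(y)=\Phi_{\tau\zeta(y)}(Y_\s(y))=y+Z(\s,\tau)(y).
\]
The map $(y,s)\mapsto\Phi_s(y)$ pulls $\Omega$ back to $\Omega-ds\wedge dH$, and $Y_\s$ preserves $\Omega$ and $H$. Hence $Y^{\s,\tau}$ pulls $\Omega$ back to $\Omega+\tau\,dH\wedge d\zeta$. So it is a relabeling with parameter $\tau$, and $\p_\tau Z=\zeta\,V\circ Y^{\s,\tau}$. Compare this with the problem
\[
\p_\tau\hat Z=\zeta\,\cV(\hat Z,\tau),\qquad \hat Z(\s,0)=\sum_{j=1}^nZ_j(0)\s^j .
\]
By \eqref{Vbound} and \eqref{zj}, it has a holomorphic solution for $|\s|,|\tau|<c\rho$ which stays in the ball where \eqref{Vbound} holds. By \eqref{Vcomp} and Gronwall's inequality, $Z-\hat Z=O((|\s|+|\tau|)^{n+1})$.

Now evaluate at a point $p\in\Sigma$ near which $\zeta=1$. The map $(\s,\tau)\mapsto Y^{\s,\tau}(p)$ is a smooth chart of $\Sigma$, with first derivatives $E(p)$ and $V(p)$. Up to order $n$, this chart and the values of $V$ on it agree with the holomorphic functions
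\[
\hat y=p+\hat Z(p),\qquad \hat V=\cV(\hat Z,\tau)(p).
\]
They satisfy $|\hat y-p|+|\hat V-V(p)|\le C\rho$ for $|\s|,|\tau|<c\rho$.

\smallskip\emph{Step 5: the normal direction.} Let $\mathbf n$ be the unit normal to $\Sigma$ at $p$. Consider the Cauchy problem
\[
\diver W=\tfrac32,\qquad \mathbf n\times\curl W=0,\qquad W\circ\hat y=\hat V .
\]
It is non-characteristic. After subtracting $V(p)$ from $W$, and dividing both $W$ and $y-p$ by $\rho$, its data are holomorphic and bounded on a polydisc of fixed size. By the Cauchy--Kovalevskaya theorem it has a holomorphic solution in a complex ball $|y-p|<c\rho$, with $|W-V(p)|\le C\rho$. By Lemma~\ref{l:small}, $V$ satisfies the same equations to infinite order at $p$. It has the same Cauchy data up to order $n$. So $V$ and $W$ have the same derivatives at $p$ up to order $n$, and \eqref{jets} follows from Cauchy's estimates.
\end{proof}

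\subsection{Proof of Lemma~\ref{l:drift}}
We approximate first $V$, and then the return map, by holomorphic maps.

\subsubsection{Approximation of $V$}
For $p\in\cC$ let $P_p$ be the Taylor polynomial of $V$ at $p$ of degree $n-1$. It is harmonic, because $\Delta V$ vanishes to infinite order at $p$. By \eqref{jets}, $|DP_p|\le C$ in a complex ball of radius $c\rho$ about $p$.

Let $B$ be the real ball of radius $c\rho$ about $p$. Let $B^+\subset U_\rho$ be its outer part, and put $w=V-P_p$. Integrating $D^nV$ along curves in $\Sigma$ and using \eqref{jets}, we get $|w|+|\n w|\le e^{-n}$ on $\Sigma\cap B$, provided $c$ is small. By \eqref{adm}, $|\Delta w|\le Ce^{-n}$ in $B^+$. Thus the distribution $\Delta(w1_{B^+})$ in $B$ is the sum of a volume term, a single layer and a double layer, all with densities $O(e^{-n})$. Their potentials are uniformly $O(e^{-n})$. Subtracting these potentials from $w1_{B^+}$ leaves a bounded harmonic function in $B$ which is $O(e^{-n})$ on the inner part of $B$. The three-ball inequality now gives, for some $\theta\in(0,1)$,
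\begin{equation}\label{near}
|V-P_p|\le Ce^{-\theta n}\quad\text{on the outer part of }\tfrac12B .
\end{equation}

Away from $\Sigma$ we use instead the field
\begin{equation}\label{far}
V^\rho=V-(-\Delta)^{-1}(1_{U_\rho}\curl\w),\qquad |V-V^\rho|\le Ce^{-n}.
\end{equation}
It is harmonic in $U_\rho$. On a ball of radius $r\ge e^{-n}$ contained in $U_\rho$ its oscillation is at most $Cr$. So it extends holomorphically to the concentric complex ball of radius $cr$, with $|DV^\rho|\le C$ there.

\subsubsection{Approximation of the return map}
Choose linear coordinates $(y_1,y_2)$ on $S$ in which $Df(0)=\operatorname{diag}(1,\l)$ and the positive $y_1$-axis points to the outer side. The equation $f_2(y)=y_2$ defines a smooth curve $L$ tangent to the $y_1$-axis. On $L$ put
\[
d(y_1)=f_1(y)-y_1 .
\]
The zeros of $d$ accumulate at $0$, so $d$ vanishes to infinite order there. Along $L$ the coordinate $a$ is an increasing $C^1$ function of $y_1$ with positive derivative, and
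\begin{equation}\label{dphi}
|\phi(a)-a|=|a(f(y))-a(y)|\le C|d(y_1)| .
\end{equation}

Let $y^0\in L$, and let $\eta=Ce^{-\theta n}$ and $r\ge\eta^{1/2}$. Suppose that, for $t$ up to the return time of $y^0$, we are given fields $V_t$ which depend continuously on $t$ and are holomorphic in the complex ball of radius $r$ about $\Phi_t(y^0)$. Suppose also that $|DV_t|\le C$, and that $|V-V_t|\le\eta$ at the real points of this ball on the outer side.

Define an approximate return map $\hat f$ as follows. Solve $\dot y=V_t(y)$ up to the return time of $y^0$, and then slide to $S$ along the last field $V_t$. The map $\hat f$ is holomorphic in a ball of radius $cr$ about $y^0$, with $|D\hat f|\le C$. True streamlines do not cross $\Sigma$, so Gronwall's inequality gives $|f-\hat f|\le C\eta$ at real points on the outer side. By Cauchy's estimates and interpolation, $D\hat f$ is close to $\operatorname{diag}(1,\l)$ on a smaller ball of radius $cr$. We can therefore solve $\hat f_2(y)=y_2$ for $y_2$ and define $\hat d=\hat f_1-y_1$. This function is holomorphic and bounded by $C$ in the disc $|y_1-y_1^0|<cr$, and
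\begin{equation}\label{dhat}
|d-\hat d|\le Ce^{-\theta n}\quad\text{at the real points }y_1\ge0\text{ of this disc.}
\end{equation}

\subsubsection{Propagation of smallness}
First take $y^0=0$, $r=c\rho$ and $V_t=P_{\Phi_t(0)}$, as allowed by \eqref{near}. Then $\hat f$ and $f$ have the same Taylor polynomial of degree $n-1$ at $0$, and so do $\hat d$ and $d$. Hence $\hat d=O(y_1^n)$. By the Schwarz lemma and \eqref{dhat},
\begin{equation}\label{start}
|d|\le Ce^{-\theta n}\quad\text{on }[0,c\rho].
\end{equation}

Next let $y^0$ be any point of $L$ with $y_1^0\ge c\rho$ and $a(y^0)\le(1-\e)\rho$. Until it returns, its streamline stays in $U_\rho$ at distance at least $c\e\rho$ from the boundary. So we may take $V_t=V^\rho$ and $r=c\e\rho$. The condition $r\ge\eta^{1/2}$ holds because $n\ge\rho^{-2}$ and $\e=A/\log n$.

Suppose we know that $|d|\le\eta'$ on $[0,y_1^0]$, where $\eta'\ge e^{-\theta n}$. By \eqref{dhat}, $|\hat d|\le C\eta'$ on the left half of the real diameter of its disc. Within distance $c'r$ of the center, the harmonic measure of this segment is at least $1/2$. The two-constants theorem and \eqref{dhat} give $|d|\le C\sqrt{\eta'}$ on $[0,y_1^0+c'r]$.

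Starting from \eqref{start}, we reach the point with $a=(1-\e)\rho$ in at most $C/\e$ such steps. The constants accumulate to at most $C^{1+1/2+\cdots}=C^2$. By \eqref{dphi},
\[
|\phi(a)-a|\le C\exp\big(-\theta n\,2^{-C/\e}\big),\qquad 0\le a\le(1-\e)\rho .
\]
If $A$ is large, then $2^{-C/\e}\ge n^{-1/4}$. The right-hand side is then at most $e^{-\sqrt n}$ when $\rho_*$ is small. This proves Lemma~\ref{l:drift}, and with it Theorems~\ref{t:cont} and~\ref{t:main}. \qed

\end{document}
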